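\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{Closed forms of rank one and the K\"ahler rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth closed real $(1,1)$-form of rank at most one on a blow-up is the pull-back of a smooth form as soon as it vanishes on the fibres. The statement is local and holds in every dimension. It solves to all orders a system of differential equations which Chiose solved up to order three. It implies that the cone of exact positive forms of rank at most one is a bimeromorphic invariant. We also show that, in every dimension at least four, a compact pluriclosed manifold can have unbounded Monge--Amp\`ere masses.\\
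{\em Mathematics Subject Classification (2020)} 32J27 (primary), 32W20, 32J15 (secondary)
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{HL}, Harvey and Lawson sorted compact complex surfaces according to the closed positive $(1,1)$-forms they carry. They conjectured that the resulting integer, the K\"ahler rank, is a bimeromorphic invariant. Chiose \cite{Ch} extended the definition to all dimensions and proved two theorems about it. In this paper we answer a question left open by each of them.

First, we consider the behaviour of closed positive forms under blowing down. The conjecture of Harvey and Lawson was proved by Chiose and Toma \cite{CT} through a partial classification of the surfaces of K\"ahler rank one, completed by Brunella \cite{Br}. They also suggested a local approach: show that a smooth plurisubharmonic solution of the homogeneous Monge--Amp\`ere equation on the blow-up of a two-dimensional ball comes from a smooth function on the ball. Chiose \cite{Ch} turned this into an infinite system of nonlinear differential equations on the exceptional curve and solved it up to order three. This produces a form of class $\mathcal C^1$. We solve the whole system and obtain:

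\begin{thm}\label{main}
Let $X$ be a complex manifold and $\pi:X'\to X$ its blow-up along a closed submanifold of codimension at least $2$. Let $\omega'$ be a smooth closed real $(1,1)$-form on $X'$ such that $\omega'\wedge\omega'=0$, and whose restriction to every fibre of $\pi$ is zero. Then $\omega'=\pi^*\omega$ for a closed $(1,1)$-form $\omega$ of class $\mathcal C^\infty$ on $X$.
\end{thm}

Neither compactness nor positivity is needed, and nothing is assumed about the zero set of $\omega'$ or about the foliation defined by its kernel. Positive will always mean semipositive.

\begin{cor}\label{cor}
Let $X$ and $Y$ be compact connected complex manifolds.
\begin{itemize}
\item[(i)] If $f:X\dashrightarrow Y$ is meromorphic and $\omega$ is a smooth exact positive $(1,1)$-form on $Y$ with $\omega\wedge\omega=0$, then $f^*\omega$ extends to a smooth exact form on $X$. In particular, the cone of such forms is a bimeromorphic invariant.
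\item[(ii)] The cone of all smooth closed positive $(1,1)$-forms is a bimeromorphic invariant of non-K\"ahler compact surfaces.
\item[(iii)] If $X'$ is the blow-up of $X$ along a submanifold of codimension at least $3$, and $X'$ has K\"ahler rank at most $1$, then $X$ and $X'$ have the same K\"ahler rank.
\end{itemize}
\end{cor}

Part (ii) gives the conjecture of Harvey and Lawson without the classification in \cite{CT}. Part (iii) confirms, when the blow-up has rank at most one, the expectation in \cite{Ch} that blowing up a point preserves the K\"ahler rank.

Second, we consider the hypothesis in the K\"ahler criterion of \cite{Ch}. Demailly and P\u aun \cite{DP} conjectured that a compact manifold with a nef class of positive self-intersection is in the Fujiki class $\mathcal C$. Chiose proved this, and even that the manifold is K\"ahler, when there is a Hermitian metric $h$ with $\partial\db h=0$ and $\partial h\wedge\db h=0$. The two equations serve to bound Monge--Amp\`ere masses, and later work \cite{GL,BGL} assumes such a bound directly. Xia and Zhang \cite{XZ} showed that the bound fails on the Hopf threefold. On the other hand, in dimension at most three it follows from $\partial\db h=0$ alone \cite{Ch,AGL}. This stops being true in dimension four:

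\begin{thm}\label{skt}
For every $n\geq4$ there are a compact complex manifold $X$ of dimension $n$ and a Hermitian metric $h$ with $\partial\db h=0$ such that, for $3\leq k\leq n$,
$$\sup\Big\{\int_X(h+\ddb\varphi)^k\wedge h^{n-k}\ \Big|\ \varphi\in\mathcal C^\infty(X,\R),\ h+\ddb\varphi>0\Big\}=\infty .$$
\end{thm}

We do not settle the conjecture of Demailly and P\u aun, even for pluriclosed manifolds. Theorem \ref{skt} shows only that this case cannot be obtained from a general bound on the masses.

\section{Definitions and examples}

\begin{defn}[\cite{Ch}]
The K\"ahler rank $Kr(X)$ of a compact complex manifold $X$ is the largest $k$ for which some smooth closed positive $(1,1)$-form $\omega$ has $\omega^k\not\equiv0$.
\end{defn}

Pulling back forms shows that $Kr(X)\leq Kr(X')$ for every blow-up $X'$ of $X$.

\begin{defn}
Let $a,b\in\Z$. A smooth function $P:\C^r\setminus\{0\}\to\C$ has {\em type} $(a,b)$ if $P(\lambda x)=\lambda^a\bar\lambda^bP(x)$ for all $\lambda\in\C^*$. We call $P$ a {\em polynomial} if it is a polynomial in $x$ and $\bar x$.
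\end{defn}

On the blow-up of $\C^2$ at the origin we use the chart $(x_1,x_2)=(z,zw)$. The following examples on this blow-up show that three of the hypotheses of Theorem \ref{main} are necessary.

\begin{ex}
The pull-back of the Fubini--Study form of $\mathbb P^1$ is closed and positive, and its square is zero. It does not vanish on the exceptional curve, so it does not descend.
\end{ex}

\begin{ex}
For small $\varepsilon>0$, the function $\varphi=|x|^2+\varepsilon|x_1|^4/|x|^2$ is plurisubharmonic and lifts to a smooth function on the blow-up. The form $\ddb\varphi$ has rank $2$ and is discontinuous at the origin.
\end{ex}

\begin{ex}
The complex-valued function $\varphi=x_1^2\bar x_2/|x|^2=z\bar w/(1+|w|^2)$ is smooth on the blow-up and vanishes on the exceptional curve. It satisfies $(\partial\db\varphi)^2=0$, but $\partial\db\varphi$ is unbounded at the origin. Thus the form has to be real.
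\end{ex}

\section{Blowing down forms of rank one}

In this section we prove Theorem \ref{main} and Corollary \ref{cor}. The reduction to a system of equations follows \cite{Ch}. We then order the unknowns so that only the first nontrivial homogeneous term satisfies a nonlinear equation, and every later unknown satisfies a linear one.

\subsection{Preliminaries}

The form $\omega$ is determined outside the centre, so the problem is local on $X$. We may assume that $X$ is a polydisc with coordinates $(x,y)\in\C^r\times\C^{n-r}$, and that the centre is $\{x=0\}$.

The manifold $X'$ retracts onto a fibre $\mathbb P^{r-1}$, so $\omega'$ is exact. Since $H^1(X',\mathcal O)=H^1(X,\mathcal O)=0$, we have $\omega'=\ddb\varphi'$ with $\varphi'$ smooth and real. The function $\varphi'$ is pluriharmonic, hence constant, on each fibre. Therefore $\varphi'=\varphi\circ\pi$ with $\varphi$ continuous, and we have to show that $\varphi$ is smooth.

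For $x\neq0$, the map $(\lambda,x,y)\mapsto(\lambda x,y)$ lifts to a holomorphic map into $X'$. So $\varphi(\lambda x,y)$ is smooth in all its variables near $\lambda=0$, and
\begin{equation}\label{taylor}
P_{a,b}(x,y)=\frac1{a!\,b!}\,\frac{\partial^{a+b}}{\partial\lambda^a\partial\bar\lambda^b}\varphi(\lambda x,y)\Big|_{\lambda=0}\qquad(a,b\geq0)
\end{equation}
is a smooth function of type $(a,b)$ in $x$. Moreover, $\overline{P_{a,b}}=P_{b,a}$, and $P_{0,0}$ does not depend on $x$.

\begin{prop}\label{descent}
Suppose that, for all $a$, $b$ and $y$, the restriction of $P_{a,b}(\cdot,y)$ to every two-dimensional linear subspace of $\C^r$ is a polynomial. Then $\varphi$ is smooth.
\end{prop}

\begin{proof}
Any two vectors $x\neq0$ and $v$ lie in such a subspace. Hence the real derivative of $P_{a,b}(\cdot,y)$ of order $a+b+1$ at $x$ in the direction $v$ is zero. By polarization, all derivatives of that order vanish. Thus $P_{a,b}(\cdot,y)$ is a polynomial. Its coefficients are fixed linear combinations of finitely many of its values, so they are smooth in $y$.

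By Borel's lemma there is a smooth function $\varphi_0$ whose Taylor series along $\{x=0\}$ is $\sum P_{a,b}$. Then $\varphi'-\varphi_0\circ\pi$ vanishes to infinite order along the exceptional divisor. In a standard chart $x=(z,zw)$ of $X'$, each $\partial/\partial x_j$ is a holomorphic vector field divided by $z$. It follows that every derivative of $\varphi-\varphi_0$ on $\{x\neq0\}$ is locally $O(|x|^m)$ for all $m$. So $\varphi-\varphi_0$ is smooth.
\end{proof}

The hypotheses of Theorem \ref{main} are preserved when we fix $y$ and restrict to the strict transform of a two-dimensional subspace. From now on, therefore, $n=r=2$, and our task is to prove that every $P_{a,b}$ is a polynomial.

\subsection{The system of differential equations}

For functions on an open subset of $\C^2$, put
$$B(P,Q)=P_{1\bar1}Q_{2\bar2}+P_{2\bar2}Q_{1\bar1}-P_{1\bar2}Q_{2\bar1}-P_{2\bar1}Q_{1\bar2},$$
where the subscripts denote derivatives in $x_j$ and $\bar x_j$. For each $\lambda$, the function $\varphi_\lambda(x)=\varphi(\lambda x)$ satisfies $B(\varphi_\lambda,\varphi_\lambda)=0$. Expanding in $\lambda$ and $\bar\lambda$, we obtain
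\begin{equation}\label{system}
\sum_{(a,b)+(a',b')=(\alpha,\beta)}B(P_{a,b},P_{a',b'})=0\qquad\text{for all }\alpha,\beta\geq0 .
\end{equation}

The compactness of the exceptional curve is used through the next lemma.

\begin{lem}\label{zeros}
Let $P\not\equiv0$ be a function of type $(a,b)$ on $\C^2\setminus\{0\}$ such that $\log|P|$ is plurisubharmonic on $\{P\neq0\}$. Then $P$ vanishes on only finitely many lines, and $a\geq0$, $b\geq0$.
\end{lem}

\begin{proof}
After a linear change of coordinates, $P(0,1)\neq0$. Set
$$p(w)=P(1,w)=w^a\bar w^bP(1/w,1).$$
The function $\log|p|$, with value $-\infty$ at the zeros of $p$, is subharmonic on $\C$. It equals $(a+b)\log|w|+O(1)$ at infinity. So its Riesz measure, normalized to give $\log|w|$ mass one, has total mass $a+b$.

If $p$ vanishes to order at least $m$ at a point, this measure has an atom of mass at least $m$ there. Hence $p$ has finitely many zeros $w_j$, their orders $m_j$ are finite, and $\sum m_j\leq a+b$.

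Let $d_j$ be the winding number of $p$ around $w_j$. We claim that $|d_j|\leq m_j$. Replacing $p$ by $ip$ if necessary, we may assume that $\operatorname{Re}p$ vanishes to order exactly $m_j$ at $w_j$. As $\rho\to0$, the functions
$$\theta\mapsto\rho^{-m_j}\operatorname{Re}p(w_j+\rho e^{i\theta})$$
converge in $\mathcal C^\infty$ to a nonzero trigonometric polynomial of degree at most $m_j$. The limit has at most $2m_j$ zeros, counted with multiplicity. By Rolle's theorem, $\operatorname{Re}p$ has at most $2m_j$ zeros on a small circle around $w_j$. A loop with winding number $d_j$ meets the imaginary axis at least $2|d_j|$ times, and the claim follows.

The winding number of $p$ on a large circle is $a-b$. Thus $|a-b|\leq\sum|d_j|\leq a+b$.
\end{proof}

The next lemma will identify the first unknown, and the one after it will handle all later unknowns.

\begin{lem}\label{first}
Let $P\not\equiv0$ have type $(a,b)$ with $a,b\geq1$, and suppose that $B(P,P)=0$. Then $P=S_1\overline{S_2}$, where $S_1$ and $S_2$ are homogeneous holomorphic polynomials of degrees $a$ and $b$.
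\end{lem}

\begin{proof}
Choose coordinates and define $p$ as above, so that $P=z^a\bar z^bp(w)$. In the chart $(z,w)$ the equation becomes
$$ab\,(p\,p_{w\bar w}-p_wp_{\bar w})=0 .$$
On $\{p\neq0\}$, therefore, $p_w/p$ is holomorphic, $p_{\bar w}/p$ is antiholomorphic, and $\log|p|$ is harmonic. By the proof of Lemma \ref{zeros}, $p$ has finitely many zeros $w_j$, of finite orders $m_j$.

The Riesz measure of $\log|p|$ is carried by these zeros. So $|p|$ is comparable to a power of $|w-w_j|$ near $w_j$, and the exponent must be $m_j$. Consequently $p_w/p=O(|w-w_j|^{-1})$. At infinity, $p_w/p=a/w+O(|w|^{-2})$. The same reasoning applies to $p_{\bar w}/p$, and we get
$$\frac{p_w}p=\sum_j\frac{a_j}{w-w_j},\qquad\frac{p_{\bar w}}p=\sum_j\frac{b_j}{\bar w-\bar w_j},\qquad\sum a_j=a,\quad\sum b_j=b .$$
The leading Taylor polynomial of $p$ at $w_j$ is an eigenfunction of $(w-w_j)\partial_w$ with eigenvalue $a_j$. Hence $a_j$ is a nonnegative integer, and so is $b_j$. It follows that $p$ is a constant multiple of $\prod_j(w-w_j)^{a_j}(\bar w-\bar w_j)^{b_j}$.
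\end{proof}

\begin{lem}\label{linear}
Let $S_1,S_2$ be nonconstant homogeneous holomorphic polynomials, and let $Q$ have type $(a,b)$. If $B(S_1\overline{S_2},Q)$ is a polynomial, then so is $Q$.
\end{lem}

\begin{proof}
For a nonzero homogeneous holomorphic polynomial $S$ of degree $s\geq1$, let
$$V_S=\frac{\partial S}{\partial x_1}\frac\partial{\partial x_2}-\frac{\partial S}{\partial x_2}\frac\partial{\partial x_1}.$$
Then $B(S_1\overline{S_2},Q)=V_{S_1}\overline{V_{S_2}}Q$. It is enough to prove that, for $Q$ of any type $(a,b)\in\Z^2$, if $V_SQ$ is a polynomial then so is $Q$. Indeed, we can apply this statement and then its conjugate.

Suppose first that $b<0$. Then $V_SQ$ is a polynomial of type $(a+s-2,b)$, so it is zero. The field $V_S$ and the Euler field are independent where $S\neq0$, and both annihilate $Q^s/S^a$. This quotient is therefore antiholomorphic. So $\log|Q|$ is pluriharmonic on $\{QS\neq0\}$, and by continuity on $\{Q\neq0\}$. Lemma \ref{zeros} gives $Q=0$.

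Now let $b\geq0$. The operator $V_S$ commutes with the derivatives in $\bar x$. Each derivative of $Q$ of order $b+1$ in $\bar x$ has type $(a,-1)$ and is annihilated by $V_S$, so it vanishes by the first case. The derivatives of order $b$ in $\bar x$ are thus holomorphic and homogeneous on $\C^2\setminus\{0\}$. By Hartogs' theorem they are polynomials. Euler's identity
$$Q=\sum_{|\nu|=b}\frac{\bar x^\nu}{\nu!}\frac{\partial^bQ}{\partial\bar x^\nu}$$
shows that $Q$ is a polynomial.
\end{proof}

Lemma \ref{first} says nothing about the type $(k,0)$, because every function of that type solves $B(P,P)=0$. This is the main difficulty, and it is where reality is used.

\begin{prop}\label{extreme}
Let $k\geq1$, and let $u=\sum_{b=0}^kP_{k-b,b}$ be a real function on $\C^2\setminus\{0\}$, where $P_{k-b,b}$ has type $(k-b,b)$. If $B(u,u)=0$, then $P_{k,0}$ is holomorphic.
\end{prop}

\begin{remark}
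The statement is not local on the exceptional curve, as $u=(\operatorname{Im}z)^2/\operatorname{Im}w$ shows. The idea of proving that the logarithm of $|\db P_{k,0}|$ is subharmonic comes from the case $k=2$ in \cite{Ch}. Identity \eqref{curv} below is in the spirit of the curvature formula of Bedford and Burns \cite{BB} for Monge--Amp\`ere foliations.
\end{remark}

\begin{proof}
Write $u=\sum_bz^{k-b}\bar z^bp_b(w)$, so that $p_{k-b}=\bar p_b$, and put $f=\partial p_0/\partial\bar w$. By Euler's identity,
$$\db P_{k,0}=R\,(\bar x_1d\bar x_2-\bar x_2d\bar x_1),$$
where $R$ has type $(k,-2)$ and $R=z^k\bar z^{-2}f(w)$. By Lemma \ref{zeros}, $R$ vanishes identically if $\log|f|$ is subharmonic on $\{f\neq0\}$. Since $\log|f|$ is smooth on that set, it is enough to prove this on a dense open subset.

We therefore work on a disc $D\subset\{f\neq0\}$, which we are free to replace by any smaller disc. We may assume that each $p_b$ is either identically zero or nowhere zero on $D$. Define polynomials in $t$ by
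$$F=\sum_{b=0}^k(k-b)p_b\,t^b,\qquad G=\sum_{b=0}^k\frac{\partial p_b}{\partial w}\,t^b .$$
Then $u_z=z^{k-1}F(\bar z/z)$ and $u_w=z^kG(\bar z/z)$. The equation $u_{z\bar z}u_{w\bar w}=u_{z\bar w}u_{w\bar z}$ reads
\begin{equation}\label{jac}
F_t\,G_{\bar w}=F_{\bar w}\,G_t .
\end{equation}
It holds for $|t|=1$, hence for all $t$.

The polynomial $G$ has degree $k$, with leading coefficient $\bar f$, and $F_{\bar w}(0)=kf\neq0$. So \eqref{jac} implies $F_t\not\equiv0$. Let $e$ be the least index with $1\leq e\leq k-1$ and $p_e\neq0$. By reality, $F$ has degree $k-e$.

\medskip
{\em Step 1: critical values.} Suppose that, near a point $t_0(w)$ depending smoothly on $w$, we can write $F=c(w)+\tau^\mu$. Here $\mu\geq1$, and $\tau$ is a holomorphic coordinate centred at $t_0(w)$ and depending smoothly on $w$. We claim:
\begin{itemize}
\item[$(*)$] on the open set where $c_{\bar w}\neq0$, the germ of $G$ at $t_0(w)$ is invariant under $\tau\mapsto\exp(2\pi i/\mu)\tau$.
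\end{itemize}
By the chain rule, \eqref{jac} keeps its form in the variables $(\tau,w)$, where it becomes $\mu\tau^{\mu-1}G_{\bar w}=c_{\bar w}G_\tau$. Write $G=\sum g_j(w)\tau^j$, with $g_j=0$ for $j<0$. Then
$$j\,c_{\bar w}\,g_j=\mu\,\frac{\partial g_{j-\mu}}{\partial\bar w}.$$
By induction on $j$, the function $g_j$ vanishes on this open set whenever $\mu$ does not divide $j$. This proves $(*)$.

\medskip
{\em Step 2: a birational parametrization.} Fix $w\in D$. By the polynomial form of L\"uroth's theorem \cite{Sc}, there is a polynomial $s(t)$ with $\C(F,G)=\C(s)$, and $F$ and $G$ are polynomials in $s$. The degree of $s$ divides both $k$ and $k-e$, so it is at most $e$.

Apply $(*)$ with $t_0=0$, $\mu=e$ and $c=kp_0$. Since $s$ is a rational function of $F$ and $G$, its germ at $0$ is invariant under a rotation of order $e$. So $s-s(0)$ vanishes to order at least $e$, and we may take $s=t^e$.

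Put $T=t^e$, $d=k/e\geq2$ and $q_j=p_{je}$. We have shown that
$$F=e\sum_{j=0}^d(d-j)q_jT^j,\qquad G=\sum_{j=0}^d\frac{\partial q_j}{\partial w}T^j,\qquad\C(F,G)=\C(T).$$
Equation \eqref{jac} holds with $T$ in place of $t$.

\medskip
{\em Step 3: $F_T$ divides $F_{\bar w}$.} The degree of $F_T$ is $d-2$ throughout $D$, and the number of its distinct roots is lower semicontinuous. After shrinking $D$, the roots have constant multiplicities. Each is a simple root of a derivative of $F$, so it is smooth in $w$.

Near a root of multiplicity $\mu-1\geq1$, write $F=c(w)+\tau^\mu$. If $c_{\bar w}$ were nonzero somewhere, then by $(*)$ both $F$ and $G$ would be invariant under a nontrivial rotation of $\tau$. This is impossible, because $T$ is a rational function of $F$ and $G$. Hence $c_{\bar w}=0$. Differentiating at fixed $T$, we find that $F_{\bar w}=\mu\tau^{\mu-1}\tau_{\bar w}$ vanishes to order at least $\mu-1$ at the root.

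So $F_T$ divides $F_{\bar w}$, and the quotient has degree at most one. Together with \eqref{jac}, this gives smooth functions $\xi_0,\xi_1$ on $D$ such that
\begin{equation}\label{flow}
F_{\bar w}=(\xi_0+\xi_1T)F_T,\qquad G_{\bar w}=(\xi_0+\xi_1T)G_T .
\end{equation}

\medskip
{\em Step 4: reality.} The first equation of \eqref{flow} says that, for $0\leq j\leq d-1$,
$$(d-j)\frac{\partial q_j}{\partial\bar w}=\xi_0(j+1)(d-j-1)q_{j+1}+\xi_1j(d-j)q_j .$$
Conjugate this, use $\bar q_j=q_{d-j}$, and put $l=d-j$. For $1\leq l\leq d$ we get
$$l\,\frac{\partial q_l}{\partial w}=\bar\xi_0(l-1)(d-l+1)q_{l-1}+\bar\xi_1l(d-l)q_l ,$$
that is,
\begin{equation}\label{ratio}
e\,G_T=(\bar\xi_1+\bar\xi_0T)F_T .
\end{equation}

Let $L=\partial_{\bar w}-(\xi_0+\xi_1T)\partial_T$. Differentiating \eqref{flow} in $T$ gives $LF_T=\xi_1F_T$ and $LG_T=\xi_1G_T$. By \eqref{ratio}, $L(\bar\xi_1+\bar\xi_0T)=0$. At $T=0$ this reads
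\begin{equation}\label{curv}
\frac{\partial\bar\xi_1}{\partial\bar w}=|\xi_0|^2 .
\end{equation}
Finally, the coefficient of $T^d$ in the second equation of \eqref{flow} gives $\partial\bar f/\partial\bar w=d\,\xi_1\bar f$. Therefore
$$\frac{\partial^2\log|f|}{\partial w\,\partial\bar w}=d\operatorname{Re}\frac{\partial\xi_1}{\partial w}=d\,|\xi_0|^2\geq0 ,$$
as required.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

Order the pairs $(a,b)$ of nonnegative integers first by $a+b$ and then by $b$. This is a well-ordering, and it is compatible with addition.

If $\partial\db P_{a,b}=0$, then the first derivatives of $P_{a,b}$ are homogeneous and either holomorphic or antiholomorphic. So $P_{a,b}$ is a polynomial. If this happens for every pair, we are done. Otherwise, let $(a_0,b_0)$ be the first pair with $\partial\db P_{a_0,b_0}\neq0$, and put $k=a_0+b_0$. We have $k\geq1$ because $P_{0,0}$ is constant. The pairs preceding $(a_0,b_0)$ contribute nothing to \eqref{system}.

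Adding the equations \eqref{system} with $\alpha+\beta=2k$ gives $B(u,u)=0$ for the real function $u=\sum_{a+b=k}P_{a,b}$. By Proposition \ref{extreme}, $P_{k,0}$ is holomorphic and $P_{0,k}$ is antiholomorphic. Hence $a_0,b_0\geq1$.

The equation with $(\alpha,\beta)=(2a_0,2b_0)$ is $B(P_{a_0,b_0},P_{a_0,b_0})=0$. By Lemma \ref{first}, $P_{a_0,b_0}=S_1\overline{S_2}$ with $S_1$ and $S_2$ nonconstant.

Now let $(a,b)$ come after $(a_0,b_0)$, and assume that all earlier unknowns are polynomials. The equation with $(\alpha,\beta)=(a+a_0,b+b_0)$ has the form
$$2B(S_1\overline{S_2},P_{a,b})=-\sum B(P_{a',b'},P_{a'',b''}),$$
where both pairs in each term lie strictly between $(a_0,b_0)$ and $(a,b)$. The right-hand side is a polynomial, so $P_{a,b}$ is a polynomial by Lemma \ref{linear}.

By induction, all the $P_{a,b}$ are polynomials. Proposition \ref{descent} now shows that $\varphi$ is smooth, and $\omega=\ddb\varphi$ is the required form. \qed

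\begin{proof}[Proof of Corollary \ref{cor}]
A closed positive $(1,1)$-form on a projective space is zero if its cohomology class is zero. Note also that positivity and the equation $\omega\wedge\omega=0$ pass from $\omega'$ to $\omega$ by continuity.

(i) By \cite{Hi}, there is a sequence of blow-ups with smooth centres $X_m\to\dots\to X_0=X$ such that $f$ lifts to a holomorphic map $X_m\to Y$. The pull-back of $\omega$ to $X_m$ is exact and positive, so it vanishes on the fibres of $X_m\to X_{m-1}$. By Theorem \ref{main} it descends to $X_{m-1}$. The descended form is exact, because pull-back by a blow-up is injective in de Rham cohomology. We repeat this $m$ times.

(ii) On a non-K\"ahler compact surface, every smooth closed positive $(1,1)$-form is exact and has square zero \cite[Proposition 37]{HL}. So (i) applies.

(iii) Let $\omega'$ be closed and positive on $X'$. Then $\omega'\wedge\omega'=0$. The nontrivial fibres are projective spaces of dimension at least $2$, so the class of $\omega'$ on them is zero. Thus $\omega'$ descends to $X$, and $Kr(X')\leq Kr(X)$.
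\end{proof}

\section{Pluriclosed manifolds of unbounded mass}

In this section we prove Theorem \ref{skt}. Let $H$ be the quotient of $\C^2\setminus\{0\}$ by $z\mapsto\mathrm ez$, with the pluriclosed metric $|z|^{-2}\ddb|z|^2$. Let $M$ be a compact K\"ahler manifold of dimension $n-4\geq0$. The product metric $h$ on $X=H\times H\times M$ satisfies $\partial\db h=0$.

\begin{thm}\label{mass}
There is a constant $c>0$ such that, for every large integer $N$, some $\varphi_N\in\mathcal C^\infty(X,\R)$ satisfies $h+\ddb\varphi_N>0$ and
$$\int_X(h+\ddb\varphi_N)^k\wedge h^{n-k}\geq cN\qquad(3\leq k\leq n).$$
\end{thm}

\begin{remark}
The proof of the K\"ahler criterion in \cite{Ch} bounds an integral of this kind with $k=n-1$. This value of $k$ is included, since $n\geq4$.
\end{remark}

\begin{proof}
Below, $c$ and $C$ denote positive constants independent of $N$.

Let $\widetilde X$ be the quotient of $(\C^2\setminus\{0\})^2\times M$ by $(z,z')\mapsto(\mathrm ez,\mathrm e^{-1}z')$. It is an infinite cyclic cover of $X$, with deck transformation $\gamma(z,z')=(\mathrm ez,z')$. The functions
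$$t=\log|z|^2+\log|z'|^2,\qquad\sigma=z_1z_1'$$
are defined on $\widetilde X$. They satisfy $t\circ\gamma=t+2$, $\sigma\circ\gamma=\mathrm e\sigma$ and $|\sigma|^2\leq\mathrm e^t$. The positive forms $\eta=\ddb t$ and $\zeta=i\partial t\wedge\db t$ descend to $X$, so both are at most $Ch$.

Fix a smooth function $\kappa$ with $\kappa=0$ on $(-\infty,0]$, $0\leq\kappa''\leq1$ everywhere, and $\kappa''=1$ on $[1,\infty)$. Put $g(s)=s-N\kappa(N-s)$. For large $N$:
\begin{itemize}
\item $g'\geq1$ and $g''\geq-N$ everywhere;
\item $g(s)=s$ for $s\geq N$, and $g(s)\leq-N$ for $s\leq N-3$;
\item $N^2/2\leq g'\leq2N^2$ on $[-4,2]$.
\end{itemize}
Set $E=|\sigma-1|^2+\mathrm e^{g(t)}$, $\theta=\mathrm e^{g(t)}/E$ and $\vartheta=d\sigma-(\sigma-1)g'(t)\partial t$. A direct computation gives
\begin{equation}\label{hess}
\ddb\log E=A+\theta g''(t)\zeta,\qquad A=\theta g'(t)\eta+\frac{\mathrm e^{g(t)}}{E^2}\,i\vartheta\wedge\bar\vartheta\geq0 .
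\end{equation}

Choose a cut-off function $\chi$ equal to $1$ on $[-3,N]$ and supported in $[-4,N+1]$, whose $\mathcal C^2$ norm is bounded independently of $N$. Define
$$v=\chi(t)\log\frac E{1+\mathrm e^t},\qquad\psi=\frac1N\sum_{j\in\Z}v\circ\gamma^j .$$
At most $N$ terms of the sum contribute at each point, and $\psi$ is a smooth function on $X$.

We first bound $\ddb\psi$ from below. On $\{-4\leq t\leq-3\}$, the function $|\sigma-1|$ is bounded away from $0$, and $\mathrm e^{g(t)}$ is uniformly bounded in $\mathcal C^2$. On $\{N\leq t\leq N+1\}$, we have $E/(1+\mathrm e^t)=(1+|\sigma-1|^2\mathrm e^{-t})/(1+\mathrm e^{-t})$. So on both sets the $\mathcal C^2$ norm of $v$ with respect to $h$ is at most $C$. On $\{-3\leq t\leq N\}$, formula \eqref{hess} and the bound $\ddb\log(1+\mathrm e^t)\leq\eta+\zeta$ give
$$\ddb v\geq A-C(1+N\theta)h .$$

Fix a point of $\widetilde X$, and consider the indices $j$ with $-3\leq t+2j\leq N$. At most two of them have $t+2j>N-3$, and at most one has $|\mathrm e^j\sigma-1|<1/3$. For all the others, $\theta\circ\gamma^j\leq9\mathrm e^{-N}$. So the sum of $\theta\circ\gamma^j$ over these indices is at most $C$. It follows that there is a constant $C_1$, independent of $N$, such that
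\begin{equation}\label{lower}
C_1h+\ddb\psi\geq h\ \text{ on }X,\qquad C_1h+\ddb\psi\geq h+\frac AN\ \text{ on }\{0<t<2\}.
\end{equation}

Next we bound the mass of $A$ on $\{0<t<2\}$, a set which embeds in $X$. Take a point with $\sigma=1$ and $t=1$. Near it, choose coordinates $(\sigma,y)$ with $y_1=z_2/z_1$ and $y_2=z_2'/z_1'$. Then
$$t=\log|\sigma|^2+t_0(y),\qquad t_0=\log(1+|y_1|^2)+\log(1+|y_2|^2),$$
and $\eta^2\wedge i\,d\sigma\wedge d\bar\sigma\wedge h^{n-3}>0$. Let $y$ range over a fixed small ball on which $1/2<t_0<3/2$, and consider the tube
$$W=\Big\{|\sigma-1|^2\leq\tfrac12\mathrm e^{g(t_0(y))}\Big\}.$$
On $W$ we have $N^2|\sigma-1|\leq N^2\mathrm e^{-N/2}\to0$. Hence $g(t)=g(t_0)+o(1)$ and $\vartheta=d\sigma+o(1)$, uniformly on $W$. For large $N$ we also have $\theta\geq1/2$ and $\mathrm e^{g(t)}/E^2\geq c\,\mathrm e^{-g(t_0)}$ there. By \eqref{hess},
$$A^3\wedge h^{n-3}\geq cN^4\,\mathrm e^{-g(t_0)}h^n\qquad\text{on }W.$$
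The slice of $W$ over $y$ has area $\frac\pi2\mathrm e^{g(t_0(y))}$, so $\int_WA^3\wedge h^{n-3}\geq cN^4$.

For $3\leq k\leq n$, inequality \eqref{lower} now yields
$$\int_X(C_1h+\ddb\psi)^k\wedge h^{n-k}\geq\frac1{N^3}\int_WA^3\wedge h^{n-3}\geq cN .$$
We take $\varphi_N=\psi/C_1$.
\end{proof}

\begin{thebibliography}{BoGuLu}

\bibitem[AGL]{AGL} D. Angella, V. Guedj, C. H. Lu, {\em Plurisigned hermitian metrics}, arXiv:2207.04705.

\bibitem[BeBu]{BB} E. Bedford, D. Burns, {\em Holomorphic mapping of annuli in $\C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 6} (1979), 381--414.

\bibitem[BGL]{BGL} S. Boucksom, V. Guedj, C. H. Lu, {\em Volumes of Bott--Chern classes}, arXiv:2406.01090.

\bibitem[Br]{Br} M. Brunella, {\em A characterization of Inoue surfaces}, Comment. Math. Helv. {\bf 89} (2014), 867--874.

\bibitem[Ch]{Ch} I. Chiose, {\em The K\"ahler rank of compact complex manifolds}, arXiv:1308.2043.

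\bibitem[ChTo]{CT} I. Chiose, M. Toma, {\em On compact complex surfaces of K\"ahler rank one}, Amer. J. Math. {\bf 135} (2013), 851--860.

\bibitem[DeP\u a]{DP} J.-P. Demailly, M. P\u aun, {\em Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.

\bibitem[GuLu]{GL} V. Guedj, C. H. Lu, {\em Quasi-plurisubharmonic envelopes 2: Bounds on Monge--Amp\`ere volumes}, arXiv:2106.04272.

\bibitem[HaLa]{HL} R. Harvey, H. B. Lawson Jr., {\em An intrinsic characterization of K\"ahler manifolds}, Invent. Math. {\bf 74} (1983), 169--198.

\bibitem[Hi]{Hi} H. Hironaka, {\em Flattening theorem in complex-analytic geometry}, Amer. J. Math. {\bf 97} (1975), 503--547.

\bibitem[Sc]{Sc} A. Schinzel, {\em Polynomials with special regard to reducibility}, Cambridge University Press, 2000, Chapter 1.

\bibitem[XiZh]{XZ} M. Xia, K. Zhang, {\em A counterexample to the bounded mass property}, arXiv:2608.21053.

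\end{thebibliography}

\end{document}
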